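\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Strong semistability on plane curves]
{Every stable bundle of rank two on the plane loses strong semistability on a dense set of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any stable vector bundle of rank two on the projective plane in positive characteristic, and let $d\geq 4$. We show that the smooth curves of degree $d$ on which $E$ is not strongly semistable are Zariski dense, and that every sufficiently high power of the Frobenius occurs as the first destabilizing one. The bound on $d$ is optimal. Hence $\O(n)^2$ are the only bundles of rank two on the plane which satisfy a Bogomolov type restriction theorem for strong semistability.
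\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $E$ on a polarized smooth projective variety is semistable if no subsheaf has larger slope than $E$. It is stable if all nonzero subsheaves of smaller rank have smaller slope. In characteristic $p>0$ it is called strongly semistable if all its Frobenius pull-backs $F^{e*}E$ are semistable. On the projective plane, and on curves of genus at most one, this follows from semistability.

Stability behaves well under restriction. A semistable bundle on $\PP^2$ stays semistable on a general curve of high degree by Mehta and Ramanathan \cite{MR}. A stable bundle stays stable on every smooth curve of high degree, by Bogomolov's theorem and its extension to positive characteristic by Langer \cite[Theorem 5.2]{La1}. For strong semistability Langer proved a restriction theorem for the generic curve, which is defined over the function field of the linear system \cite[Theorem 3.1]{La2}.

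Brenner \cite{Br1} showed that one cannot pass from the generic curve to all smooth curves: the bundles $\Syz(X^a,Y^a,Z^a)$ are not strongly semistable on Fermat curves of suitable, arbitrarily high degree. These bundles have since been studied on Fermat curves by Brinkmann and Kaid \cite{BK}, on trinomial curves by Trivedi \cite{Tr2}, and in one-parameter families by Brenner and St\"abler \cite{BS}. Monsky's computations (see \cite{Mo} and \cite[Section 5]{Tr1}) give families of quartics in characteristic $2$ and $3$ on which the cotangent bundle is destabilized only by arbitrarily high Frobenius powers. All these results concern particular bundles on particular curves.

In this paper we show that in rank two neither the bundle, nor the degree, nor the curve has to be special. For \emph{every} stable bundle $E$ of rank two on $\PP^2$, \emph{every} $d\geq4$ and \emph{every} nonempty open set of curves of degree $d$, some smooth curve in this set destroys the strong semistability of $E$. This determines exactly which bundles of rank two satisfy a restriction theorem for all smooth curves, and which satisfy one for a general curve.

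The proof degenerates the curve to a union of lines and at most one conic. We modify the projective bundle of $F^{e*}E$ along the components, write down a destabilizing section of the limit by means of rational functions, and deform it by counting dimensions. Modifications along a special fibre go back to Langton \cite{Lg}. The study of Frobenius-destabilized bundles on totally degenerate curves is due to Mochizuki and Osserman (see \cite{Os}); see also Wakabayashi \cite{Wa} for higher Frobenius powers. There the bundle is free to vary, whereas here it is prescribed and only the plane curve moves.

The paper is arranged as follows. Section \ref{statement} states the theorem. Section \ref{smoothing} contains the deformation argument and section \ref{lemmas} three lemmas. The theorem is proved in sections \ref{balanced} and \ref{unbalanced}. Section \ref{remarks} contains remarks on Hilbert-Kunz multiplicities and on other surfaces. In section \ref{higher} we extend Brenner's result to all bundles, of any rank, which are not semistable on a general line. For the remaining bundles of rank at least three the question stays open.

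\section{The theorem}\label{statement}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and $q=p^e$.

\begin{theorem}\label{main}
Let $E$ be a stable vector bundle of rank two on $\PP^2_K$. Let $d\geq 4$ and let $U$ be a nonempty open subset of the space of curves of degree $d$. Then for every sufficiently large $e$ there is a smooth curve $C\in U$ with
\begin{equation}\label{gap}
\mu_{\max}(F^{e*}E|C)-\mu_{\min}(F^{e*}E|C)\in\{1,2\}.
\end{equation}
On this curve $F^{(e-1)*}E$ is semistable and $F^{e*}E$ is not.
\end{theorem}

The last sentence follows from \eqref{gap} for $e\geq2$. Indeed, if $F^{(e-1)*}E|C$ were not semistable, then $p=2$ and its two slopes would differ by $1$, although its degree is even.

\begin{corollary}\label{classification}
Let $E$ be any vector bundle of rank two on $\PP^2_K$ and let $d\geq4$.
\begin{enumerate}
\item $E$ is strongly semistable on all smooth curves of degree $d$ if and only if $E\cong\O(n)^2$ for some $n$.
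\item $E$ is strongly semistable on all curves in some nonempty open set of smooth curves of degree $d$ if and only if $E$ is semistable but not stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Stable bundles are covered by the theorem. If $E$ is not stable, there is a sequence $0\to\O(n)\to E\to \mathcal I_W(n')\to0$ with $W$ finite and $n\geq n'$. If $n>n'$, then $E$ is unstable on every smooth curve. If $n=n'$, then $E$ is unstable on the smooth curves meeting $W$. On the other curves it is an extension of line bundles of equal degree, hence strongly semistable. Finally, for $n=n'$ the set $W$ is empty exactly when $E\cong\O(n)^2$.
\end{proof}

The bound $d\geq4$ cannot be lowered. The cotangent bundle is semistable on all smooth conics and cubics \cite[Corollary 3.5]{Tr1}, and therefore strongly semistable on them.

We write $\PP(E)$ for the bundle of lines in $E$ and identify line subbundles with its sections. The section $\sigma$ given by $L$ has normal bundle $N_\sigma=\Hom(L,E/L)$. On a smooth curve, a section with $\deg N_\sigma<0$ is the Harder-Narasimhan filtration. So we have to find a section of $\PP(F^{e*}E|C)$ with $\deg N_\sigma\in\{-1,-2\}$.

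A local basis $(\beta_1,\beta_2)$ of $E$ defines a fibre coordinate on $\PP(E)$, which takes the value $\xi$ on the line spanned by $\beta_1+\xi\beta_2$. We denote by $\xi^q$ the coordinate on $\PP(F^{e*}E)$ given by the pulled back basis. Its transition matrices are those of $\xi$ with all entries raised to the $q$-th power.

\section{Smoothing a section over a nodal curve}\label{smoothing}

Fix a nonzero homogeneous polynomial $\Phi$ in the coefficients of forms of degree $d$ which vanishes on all singular curves and on the complement of $U$.

\subsection*{The family of curves}
We start with a smooth affine variety $V$ and a form $G=\prod G_i$ of degree $d$ over $\O(V)[[t_0]]$. (The parameter $t_0$ is needed only in section \ref{balanced}.) We make two assumptions.
\begin{itemize}
\item Modulo $t_0$, the form $G$ defines a family of nodal curves. Their components $C_i=\{G_i=0\}$ are lines or smooth conics, and their nodes are given by sections over $V$.
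\item Over the quotient field of $\O(V)[[t_0]]$, the curve $G=0$ is a generic point of the variety $Z$ of all curves with components of these degrees.
\end{itemize}

Let $\cN$ be the set of nodes. They impose independent conditions on forms of degree $d$. So after shrinking $V$ there are forms $H_P$, $P\in\cN$, such that $H_P$ is a unit at $P$ and vanishes at the other nodes. Put
$$f=G+\sum_{P\in\cN} h_PH_P$$
with indeterminates $h_P$. The variety $Z$ is smooth at $G$, and its tangent space consists of the forms vanishing at the nodes. Hence the $H_P$ span the normal space. The initial form of $\Phi$ along $Z$ is nonzero at the generic point, and so $\Phi(f)\neq0$.

In suitable formal coordinates along the node $P$ we have $f=xy-\tau_P$, where $\tau_P$ is a unit times $h_P$ up to terms of higher order in the $h$'s. We may therefore use the $\tau_P$ as formal parameters in place of the $h_P$. Then $\Phi(f)$ is a nonzero power series in $t_0$ and the $\tau_P$ with coefficients in $\O(V)$. Among the monomials occurring in it only finitely many are minimal with respect to divisibility. We shrink $V$ so that their coefficients are units, and we let $D$ be a bound for their degrees.

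Now let $B\subseteq V$ be a point or a smooth curve and let $v_0\in B$. Choose positive integers $\kappa$ and $w_P$ and a point $u^0$ of the torus $T=(K^*)^{\cN}$. We substitute
$$t_0=t^\kappa,\qquad \tau_P=u_Pt^{w_P}.$$
This gives a family of curves $\cC\subset\PP^2_S$, where $S$ is the spectrum of the completed local ring of $B\times T\times\mathbb A^1$ at $(v_0,u^0,0)$. The scheme $\cC$ is normal, and $t=0$ is a reduced divisor with components $\cC_i$. Put $w=\min w_P$. Since $f\equiv G$ modulo $t^w$, we have
\begin{equation}\label{close}
G_i\in t^w\O_{\cC}\quad\text{at all points of $C_i$ other than the nodes.}
\end{equation}

The lowest power of $t$ in $\Phi(f)$ comes from minimal monomials, and these have different exponents in the $\tau_P$. So its coefficient at $v_0$ is a nonzero polynomial $\Psi(u)$ of degree at most $D$, which does not depend on $u^0$. If $\Psi(u^0)\neq0$, then $\Phi(f)$ is a power of $t$ times a unit on $S$.

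\subsection*{Models}
By a \emph{coordinate} at a point $c$ of the closed fibre we mean a trivialization of $\PP(F^{e*}E)$ over $\Spec\O_{\cC,c}[1/t]$. Let $\O_i$ be the local ring of $\cC$ at the generic point of $\cC_i$. A \emph{model along $C_i$} consists of a $\PP^1$-bundle $Q_i$ on $C_i$ (over $B$, and independent of $u$) and of coordinates at all points of $C_i$. We require that their transition matrices lie in $\PGL_2(\O_i)$ and reduce modulo $t$ to transition matrices of $Q_i$. The inverse of such a coordinate is also regarded as belonging to the model. We use three kinds of models.

\smallskip
(a) The coordinates are the $\xi^q$, and $Q_i=\PP(F^{e*}E|C_i)$.

\smallskip
(b) Let $C_i$ be a line, let $L$ be a line subbundle of $E$ on the thickened line $G_i^j=0$, and let $0<n<jqw$. The coordinates are $\zeta=\xi^q/t^n$, where $\xi$ comes from a basis whose first vector generates $L$. Two such $\xi$ are related by $\xi'=(g_1\xi+g_2)/(g_3\xi+g_4)$ with $g_2\in(G_i^j)$. By \eqref{close},
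$$\zeta'=\frac{g_1^q\zeta+g_2^q/t^n}{g_3^qt^n\zeta+g_4^q}\equiv(g_1/g_4)^q\zeta \pmod t .$$
So $Q_i$ is the projective completion of the line bundle $\Hom(L,E/L)^{\otimes q}$ on $C_i$.

\smallskip
(c) Let $B$ be a point and $C_i$ a line. Suppose that on the line $G_i=0$ over $K[[t]]$ we have a map $A:\O^2\to E$ whose determinant is $t^\nu$ times a unit, with $0<\nu<w$. Suppose that $A$ has rank one modulo $t$ at the nodes.

Away from the nodes we lift $A$ locally to the plane. By \eqref{close} the columns of a lift form a basis of $E$ on $\cC$ for $t\neq0$, and two lifts differ by a matrix congruent to the identity modulo $t^{w-\nu}$. We take the coordinates given by the Frobenius pull-backs of these bases.

At a node we choose local bases of $\O^2$ and of $E$ on the line such that
\begin{equation}\label{smith}
Af_1=\beta_1,\qquad Af_2=t^\nu\beta_2.
\end{equation}
We lift $\beta_1,\beta_2$ to the plane and take the coordinate $\xi^q/t^{q\nu}$. Then $Q_i$ is the trivial bundle $\PP(F^{e*}\O^2)$. The coordinate at the node has its pole along the Frobenius pull-back of the kernel of $A$ modulo $t$.

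\subsection*{Gluing}
Suppose that a model is given along each component. Suppose also that for each node $P\in C_i\cap C_j$ we have a positive integer $a_P$, its \emph{label}, and coordinates at $P$ belonging to the two models with
\begin{equation}\label{node}
\omega_{i,P}\,\omega_{j,P}=t^{a_Pw_P}.
\end{equation}
Let $x$ be the formal coordinate at $P$ which is a parameter on $C_i$. Its divisor is $w_P\cC_j$. So this divisor is Cartier at $P$, and we may replace $x$ by an algebraic equation for it, which differs from $x$ by a unit. Then $\omega_{i,P}/x^{a_P}$ is a coordinate at $P$, and in the completion
\begin{equation}\label{glue}
(\omega_{i,P}/x^{a_P})\cdot(\omega_{j,P}/y^{a_P})=u_P^{-a_P}.
\end{equation}
Hence this coordinate differs from those of the first model by an element of $\PGL_2(\O_i)$, and from those of the second by an element of $\PGL_2(\O_j)$.

We take these coordinates at the nodes, and the coordinates of the models at all other points. Their transition matrices are regular in codimension one, hence regular, as $\cC$ is normal and $\PGL_2$ is affine. They define a $\PP^1$-bundle $\cP$ on $\cC$ which equals $\PP(F^{e*}E)$ for $t\neq0$.

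Call a section $\sigma_i$ of $Q_i$ over $C_i$ \emph{admissible} if the function $\omega_{i,P}(\sigma_i)$ has a zero of order exactly $a_P$ at every node $P$ of $C_i$. Denote its leading coefficient by $r_{i,P}$. The admissible sections correspond to those sections of $\cP|C_i$ on which $\omega_{i,P}/x^{a_P}$ is finite and nonzero at the nodes. Their normal bundle in $\cP|C_i$ is $N_{\sigma_i}(-\sum a_PP)$, of degree
$$k_i=\deg N_{\sigma_i}-\sum_{P\in C_i}a_P.$$
By \eqref{glue}, admissible sections on all components glue to a section over the closed fibre if and only if $u=u^0$ satisfies
\begin{equation}\label{match}
r_{i,P}\,r_{j,P}\,u_P^{a_P}=1\quad\text{for all }P\in\cN.
\end{equation}

\begin{proposition}\label{deform}
Let admissible sections $\sigma_i$ be given at $v_0$, and let $u^0$ be a solution of \eqref{match} with $\Psi(u^0)\neq0$. Assume one of the following.
\begin{enumerate}
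\item $B$ is a point and all $k_i\geq-1$.
\item $B$ is a curve, and all $k_i\geq -1$ except for one which is $-2$. The exceptional component has no admissible section with $k_i=-2$ over the points $v\neq v_0$ of $B$ near $v_0$.
\end{enumerate}
Then there is a smooth curve $C\in U$ and a section $\sigma$ of $\PP(F^{e*}E|C)$ with $\deg N_\sigma=\sum k_i$.
\end{proposition}

\begin{proof}
Let $\sigma_0$ be the glued section. Let $R$ be the local ring at $\sigma_0$ of the scheme of sections of $\cP\to\cC$ over $S$, which is open in the relative Hilbert scheme. The standard estimate for a local complete intersection subscheme \cite[Theorem I.2.15]{Ko} says that $\dim R\geq h^0(N_{\sigma_0})-h^1(N_{\sigma_0})+\dim S$. Here $\chi(N_{\sigma_0})=\sum(k_i+1)-|\cN|$ and $\dim S=\dim B+|\cN|+1$. Thus
$$\dim R\geq\sum(k_i+1)+\dim B+1.$$

Over $t=0$, the point $v\in B$ and the sections on the components determine $u$ up to finitely many choices, by \eqref{match}. For fixed $v$, a section with $k_i\geq-1$ moves in a family of dimension at most $h^0(\O_{\PP^1}(k_i))=k_i+1$. In case (2) the exceptional section forces $v=v_0$ and is rigid. In both cases
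$$\dim R/tR\leq\sum(k_i+1)+\dim B .$$

So $t$ is not nilpotent in $R$. A prime ideal not containing $t$ gives a curve over an extension field of $K$, with $\Phi\neq0$ and with a section of the required degree. The curves with these two properties form a constructible subset of the linear system. As it is nonempty, it has a $K$-point.
\end{proof}

\begin{remark}\label{grid}
Call a positive integer \emph{rich} if its prime-to-$p$ part exceeds $D$. If all labels are rich, then the solutions of \eqref{match} form a product of sets with more than $D$ elements each. So $\Psi$ does not vanish on all of them, and a suitable $u^0$ exists.

On a line with a model of type (b) we may multiply $\sigma_i$ by a scalar. In this way we can give $u_P$ any value in $K^*$ at one chosen node $P$ of this line. Therefore the label of that node need not be rich. This can be done on several lines at once, provided that each chosen node lies on only one of these lines.
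\end{remark}

\section{Three lemmas}\label{lemmas}

Stability enters only through the first lemma.

\begin{lemma}\label{transversal}
Let $E$ be stable. Let $L_\ell\subset E|\ell$ be an algebraic family of line subbundles of degree at least $\mu(E)$, defined for all lines in a nonempty open set. Then $L_\ell(P)\neq L_{\ell'}(P)$ for a general pair of lines meeting in $P$. In particular, for a general point $P$ the fibre $L_\ell(P)$ is a nonconstant function of the line $\ell$ through $P$.
\end{lemma}

\begin{proof}
Suppose that equality holds for all pairs. The $L_\ell$ for $\ell$ in a general pencil define a rational section of $\PP(E)$, that is, a saturated subsheaf $\O(n)\subset E$. By the assumed equality it restricts to $L_\ell$ on a general line. So $n\geq\mu(E)$, contradicting stability.
\end{proof}

\begin{lemma}\label{conic}
Let $E$ be stable. Suppose that on a general line $\ell$ it has a subbundle $L_\ell$ with $\Hom(L_\ell,E/L_\ell)\cong\O(-\gamma)$, $\gamma>0$.
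\begin{enumerate}
\item $L_\ell$ extends uniquely to the thickened line $\gamma\ell$, and the extension depends algebraically on $\ell$.
\item $\PP(E)$ is trivial on a general conic $\Gamma$. If a general line $\ell$ meets $\Gamma$ in $P$ and $P'$, then $L_\ell(P)$ and $L_\ell(P')$ lie on different constant sections of $\PP(E)|\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell$ be $X_2=0$, and suppose that $L_\ell$ extends to $j\ell$ for some $1\leq j<\gamma$. Extensions are unique, since the line bundles involved have negative degree. The next obstruction is a class $\eta\in H^1(\ell,\O(-\gamma-j))$.

For $i=0,1$ pull everything back to the family of lines $X_2=\delta X_i$ over $K[\delta]/(\delta^{j+1})$. The obstruction pulls back to $X_i^j\eta\in H^1(\ell,\O(-\gamma))$. This class is zero, because $L_\ell$ deforms with $\ell$. By Serre duality, $\eta$ is thus a functional on binary forms of degree $\gamma+j-2$ which vanishes on $(X_0^j,X_1^j)$. This ideal contains all those forms, as $\gamma+j-2\geq2j-1$. Hence $\eta=0$. Algebraic dependence follows from uniqueness and base change.

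(2) Take general lines $\ell_i=\{G_i=0\}$, $i=1,2$, and the conic $G_1G_2=t^2X_0^2$ over $K[[t]]$. We carry out the gluing of section \ref{smoothing} for this family, with $q=1$, $u=1$ and $w=2$. On both lines we use model (b) with $j=n=\gamma$. By Lemma \ref{transversal} there is a basis at the node whose two vectors generate the extensions of $L_{\ell_1}$ and $L_{\ell_2}$. So \eqref{node} holds with $\omega_1=t^\gamma/\xi$, $\omega_2=t^\gamma\xi$ and label $\gamma$.

On each line the resulting bundle $\cP$ is the projective completion of $\O(-\gamma)\otimes\O(\gamma)=\O$. So $\cP$ is trivial on the closed fibre, and hence on the whole family, because $H^1(\O)=0$.

A third general line $\ell$ meets $\ell_i$ in a point where $L_\ell\neq L_{\ell_i}$. So the two points of $\cP$ given by $L_\ell$ specialize to points on the sections $\omega_1=0$ and $\omega_2=0$. By \eqref{glue} these belong to different constant sections. Both assertions are open conditions, and the claim follows.
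\end{proof}

The destabilizing sections will come from one polynomial. Let $a>0$ be prime to $p$, and let $b>0$ be divisible by a power of $p$ which exceeds $a$. Then
$$\varphi_0=(z^a-1)(z-1)^b$$
has degree $m=a+b$. It takes three different values at $z=0,1,\infty$, with multiplicities exactly
$$a,\qquad b+1,\qquad a+b.$$
We call such numbers a \emph{basic triple}. Their sum is $2m+1$. The next lemma splits the three points into clusters.

\begin{lemma}\label{interpolation}
Let $B_0$ be a point or a smooth curve, and let $\Delta$ be a smooth curve with a point $0$. Let $P_j$ and $c_j$, $j\in J$, be rational maps $B_0\times\Delta\dashrightarrow\PP^1$, defined at the general point of $B_0\times\{0\}$, with the $P_j$ pairwise different. Let $a_j$ be positive integers. Suppose that $J$ is divided into three groups, over which the sums of the $a_j$ form a basic triple. Suppose that on $B_0\times\{0\}$ each of the equations $P_j=P_k$ and $c_j=c_k$ holds identically if and only if $j$ and $k$ are in the same group.

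Then we may shrink $B_0$, independently of $q$, so that the following holds for all large $q$. There is a family of rational functions $\varphi_v$ of degree $m$, parametrized by a neighbourhood of $B_0\times\{0\}$, such that:
\begin{enumerate}
\item On $B_0\times\{0\}$, the function $\varphi_v$ is $\varphi_0$ up to automorphisms of source and target. It takes the value $c_j(v)^q$ at $P_j(v)$.
\item Off $B_0\times\{0\}$, it takes the value $c_j(v)^q$ at $P_j(v)$ with multiplicity exactly $a_j$ for all $j$. It is the only function of degree $m$ which does so.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be a parameter of $\Delta$ at $0$. After changing coordinates and shrinking $B_0$, all $P_j$ and $c_j$ are regular functions near $B_0\times\{0\}$, each $P_j-P_k$ is a unit times a power of $\delta$, and different groups have different points and different values.

For a group $I$ put $F_I=\prod_{j\in I}(z-P_j)^{a_j}$. Let $\chi_j$ be the polynomial in $z$ of least degree which is $1$ modulo $(z-P_j)^{a_j+1}$ and $0$ modulo $(z-P_i)^{a_i+1}$ for the other $i\in I$. Its coefficients may have poles along $\delta=0$, but they do not depend on $q$. Fix $k\in I$. For large $q$ the polynomial
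$$g_I=c_k^q+\sum_{j\in I}(c_j-c_k)^q\chi_j$$
has regular coefficients and equals $c_k^q$ for $\delta=0$.

Consider pairs of polynomials $A_1,A_2$ of degree at most $m$ with $A_1\equiv g_IA_2$ modulo $F_I$ for all three groups. These are $2m+1$ linear equations in $2m+2$ unknowns. For $\delta=0$ a transform of $\varphi_0$ gives a solution with $A_1/A_2$ of degree $m$. For any other solution, $A_1A_2'-A_1'A_2$ is divisible by $\prod F_I$, which has degree $2m+1$, and so it is zero. Thus the solution space is one-dimensional for $\delta=0$, and the solutions form a line bundle nearby. Put $\varphi_v=A_1/A_2$.

The conditions that $\varphi_v$ has degree $m$, and that $A_2$ and $(A_1-g_IA_2)/F_I$ are prime to $F_I$, are open and hold for $\delta=0$. Since $g_I\equiv c_j^q$ modulo $(z-P_j)^{a_j+1}$, they give the exact multiplicities for $\delta\neq0$. Uniqueness follows from the same degree count as above.
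\end{proof}

We use this lemma for models of type (a) and (c), where $Q_i$ is the Frobenius pull-back of a trivial bundle and the zero section of $\omega_{i,P}$ is the pull-back of a local section. If that local section has the value $c$ at $P$, then its pull-back agrees with the constant $c^q$ modulo the $q$-th power of the maximal ideal. So for $a_P<q$, admissibility at $P$ means taking the value $c^q$ with multiplicity exactly $a_P$. The graph of a function of degree $m$ has $\deg N_\sigma=2m$.

Once $D$ is given, we put $M=pr$, where $r>D$ is prime to $p$. Every integer greater than $1$ which is congruent to $0$ or $1$ modulo $M$ is rich.

\section{Bundles which are semistable on a general line}\label{balanced}

We prove Theorem \ref{main} in this case first. After a twist, $E$ is trivial on a general line. It is not trivial on all lines. Otherwise its pull-back to the blow-up of a point would descend to $\PP^1$, and it would be trivial because it is so on the exceptional curve.

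\subsection*{The lines}
Let $X_2=0$ be a line on which $E$ is not trivial. Deform it to a line $\ell_0$ over $K[[t_0]]$, given by $X_2=g_0X_0+g_1X_1$, where $g_0,g_1\in t_0K[[t_0]]$ are algebraically independent over $K$. The module $H^0(\ell_0,E)$ is free of rank two. The determinant of the evaluation map $A:\O^2\to E|\ell_0$ is a unit times $t_0^{\nu_0}$, with $\nu_0>0$.

Modulo $t_0$ the map $A$ is injective on global sections. So it has rank one at a general point, and its kernel is a nonconstant function $\rho$ of the point. For a general line $\ell$, let $L_\ell\subset E|\ell\cong\O^2$ be the constant subbundle whose fibre at $\ell\cap\ell_0$ is the image of $A$ modulo $t_0$. Lemma \ref{transversal} applies to this family.

We use the curves $\ell_0\cup\ell_1\cup\dots\cup\ell_{d-1}$. Here $V$ is an open set of tuples $(\ell_1,\dots,\ell_{d-1})$ for which the curve is nodal, all $L_{\ell_i}$ are defined, and any two of them differ at the node. Section \ref{smoothing} provides the number $D$.

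\subsection*{The labels}
We need rich labels $a_{ij}=a_{ji}$ with
\begin{equation}\label{balance}
a_{0i}=\sum_{j\geq1,\ j\neq i}a_{ij}\qquad(i\geq2),
\end{equation}
such that each of the triples
\begin{equation}\label{triples}
\Big(a_{01},\ a_{12},\ \sum_{i\geq3}a_{1i}\Big),\qquad\Big(a_{01},\ a_{02},\ \sum_{i\geq3}a_{0i}\Big)
\end{equation}
is basic up to order. Let $a=1+M$ if $d=4$, and $a=1+M\binom{d-3}{2}$ if $d\geq5$. Let $b$ be $M$ times a large power of $p$. Put $h=b$ if $d=4$, and $h=b+1-a$ if $d\geq5$. Define
\begin{gather*}
a_{01}=a,\qquad a_{12}=a+b,\qquad a_{ij}=M\quad(1\leq i<j,\ j\geq4),\\
a_{13}=b+1-(d-4)M,\qquad a_{23}=h-(d-4)M,
\end{gather*}
and define the remaining $a_{0i}$ by \eqref{balance}. The first triple in \eqref{triples} is $(a,a+b,b+1)$. The second is $(a,a+2b,2b+1)$ for $d=4$ and $(a,2b+1,a+2b)$ for $d\geq5$. All labels are greater than $1$ and congruent to $0$ or $1$ modulo $M$, so they are rich.

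\subsection*{The sections on $\ell_0$ and $\ell_1$}
Fix general lines $\ell_1,\ell,\ell'$. Let $\Delta$ be a curve of tuples $(\ell_2,\dots,\ell_{d-1})$ which equals $(\ell,\ell',\dots,\ell')$ at $0$ and whose general member, together with $\ell_1$, lies in $V$. We apply Lemma \ref{interpolation} twice, with $B_0$ a point and with the groups indicated in \eqref{triples}.
\begin{itemize}
\item On $\ell_0$ modulo $t_0$, the points are the nodes and the values are those of $\rho$.
\item On $\ell_1$, the points are the nodes. The value at $\ell_0\cap\ell_1$ is $L_{\ell_1}$, and the value at $\ell_1\cap\ell_i$ is the fibre of $L_{\ell_i}$, read in a trivialization of $E|\ell_1$.
\end{itemize}
The three groups have different values, since $\rho$ is nonconstant and by Lemma \ref{transversal}. So for every large $q$ a general point $v_0\in\Delta$ carries rational functions $\sigma_0$ and $\sigma_1$ on the two lines with the prescribed values and multiplicities. We take $B=\{v_0\}$ and $q>2\max a_{ij}$.

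\subsection*{The models}
Choose $\kappa$ such that $\nu=\kappa\nu_0$ is divisible by all $2a_{ij}$, and put $n=q\nu/2$. We use model (c) along $\ell_0$ and model (a) along $\ell_1$. Along $\ell_i$, $i\geq2$, we use model (b) with $j=1$ and the following subbundle $L_i$. Choose bases \eqref{smith} at $\ell_0\cap\ell_i$. Let $L_i$ be the constant subbundle of $E|\ell_i$ over $K[[t]]$ whose fibre at the $K[[t]]$-point $\ell_0\cap\ell_i$ is spanned by $\beta_1$. It reduces to $L_{\ell_i}$ modulo $t$. We can lift $\beta_1$ to the plane so that it generates $L_i$ along $\ell_i$.

At $\ell_1\cap\ell_i$ we take a basis whose first vector generates $L_i$. At $\ell_i\cap\ell_j$, $2\leq i<j$, we take one whose two vectors generate $L_i$ and $L_j$. Then \eqref{node} holds with the following coordinates, where the last column defines $w_P$.
$$
\begin{array}{c|c|c|c}
P&\omega\text{ on the first line}&\omega\text{ on the second line}&a_Pw_P\\ \hline
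\ell_0\cap\ell_1&t^{2n}/\xi^q&\xi^q&2n\\
\ell_0\cap\ell_i&t^{2n}/\xi^q&\xi^q/t^n&n\\
\ell_1\cap\ell_i&\xi^q&t^n/\xi^q&n\\
\ell_i\cap\ell_j&t^n/\xi^q&t^n\xi^q&2n
\end{array}
$$
Since $w\geq n/\max a_{ij}$, we have $\nu<w$ and $n<qw$, as the models require.

The sections $\sigma_0$ and $\sigma_1$ are admissible, with $k_0=k_1=-1$. For $i\geq2$ the bundle $Q_i$ is the completion of the trivial line bundle. By \eqref{balance} there is a rational function on $\ell_i$ with a zero of order $a_{0i}$ at $\ell_0\cap\ell_i$, poles of order $a_{ij}$ at the other nodes, and no further zeros or poles. It is admissible, with $k_i=0$.

Proposition \ref{deform}(1) and Remark \ref{grid} now give a smooth curve $C\in U$ and a section with $\deg N_\sigma=-2$. \qed

\section{Bundles which are not semistable on a general line}\label{unbalanced}

Now let $L_\ell$ and $\gamma$ be as in Lemma \ref{conic}. Put $s=d-2\geq2$ and $N=\gamma q$. We use the curves $\Gamma\cup\ell_1\cup\dots\cup\ell_s$, where $\Gamma$ is a conic and $\Gamma\cap\ell_i=\{P_i,P_i'\}$. Let $V$ be an open set of such curves, with these points ordered, on which Lemmas \ref{transversal} and \ref{conic} apply. Section \ref{smoothing} provides the number $D$.

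Fix a general conic $\Gamma$ and a trivialization of $\PP(E)|\Gamma$. We regard lines as ordered pairs $(P,P')\in\Gamma\times\Gamma$, and write $c(\ell)$ and $c'(\ell)$ for the values of $L_\ell(P)$ and $L_\ell(P')$. By the two lemmas, $c$ and $c'$ are nonconstant and different from each other.

\subsection*{The section on the conic}
Let $a=1+(s-1)M$, and let $b$ be $M$ times a large power of $p$. We label the nodes on $\Gamma$ as follows.
$$
\begin{array}{c|c|c|c|c}
P_1&P_1'&P_2&P_2'&P_i,\ P_i'\ \ (i\geq3)\\ \hline
a+b&1&M+1&b+1-(s-2)M&M
\end{array}
$$
All these labels are rich, except for the one at $P_1'$. The sums over the three groups $\{P_2,\dots,P_s\}$, $\{P_2',\dots,P_s'\}$ and $\{P_1\}$ form the basic triple $(a,b+1,a+b)$. With $P_1'$ the total is $2m+2$, where $m=a+b$.

Fix a general line $\ell$, and let $\ell_1$ run through a general curve $B_0$ in $\Gamma\times\Gamma$. Let $\Delta$ be a curve of tuples $(\ell_2,\dots,\ell_s)$ which equals $(\ell,\dots,\ell)$ at $0$, such that the general point of $B_0\times\Delta$ lies in $V$. For large $q$, Lemma \ref{interpolation} gives functions $\varphi_v$ which are admissible at all nodes except $P_1'$. It remains to solve
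\begin{equation}\label{last}
\varphi_v(P_1')=c'(\ell_1)^q
\end{equation}
with $\varphi_v$ unramified at $P_1'$.

On $B_0\times\{0\}$ we normalize source and target so that $\varphi_v=\varphi_0$. The three values of $\varphi_0$ lie in $\PP^1(\mathbb F_p)$, so \eqref{last} becomes
$$\varphi_0(\theta)=(\theta')^q,$$
with functions $\theta,\theta'$ of $\ell_1$ which do not depend on $q$. Here $\theta$ is a cross ratio of the four points of $\Gamma$ on $\ell$ and $\ell_1$, so it is nonconstant. Up to sign, $\theta'$ is a cross ratio of $c(\ell),c'(\ell),c(\ell_1),c'(\ell_1)$. These four values are different for general $\ell_1$, whereas the cross ratio degenerates for $\ell_1=\ell$. So $\theta'$ is nonconstant too, and both functions remain so on the general curve $B_0$.

Let $g$ be the degree of $\varphi_0(\theta)$ on the complete curve $\overline{B}_0$, and let $q>g$. The function $\varphi_0(\theta)-(\theta')^q$ has a pole of order at least $q$, and each of its zeros has order at most $g$. So it has at least $q/g$ different zeros. For large $q$ one of them avoids any given finite set. We choose one which lies in the shrunken $B_0$, at which $\theta$ and $\theta'$ are finite and $\varphi_0'(\theta)\neq0$, and near which the complement of $V$ in $B_0\times\Delta$ is contained in $B_0\times\{0\}$.

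Near this point \eqref{last} defines a curve in $B_0\times\Delta$ which is quasi-finite over $\Delta$. A general point $v_0$ of this curve lies in $V$, and $\varphi_{v_0}$ is unramified at $P_1'$. Let $B\subset V$ be the fibre over $\Delta$ through $v_0$. Then $v_0$ is an isolated solution of \eqref{last} in $B$. So $\varphi_{v_0}$ is admissible with $k=2m-(2m+2)=-2$. By the uniqueness in Lemma \ref{interpolation}, it satisfies the condition in Proposition \ref{deform}(2).

\subsection*{The labels between the lines}
Let $\bar a_i$ be the sum of the labels at $P_i$ and $P_i'$, so that $\bar a_1=\bar a_2+\dots+\bar a_s$. Let $k_1\in\{0,1\}$ be congruent to $sN$ modulo $2$, and let $k_i=0$ for $i\geq2$. For large $q$ we need labels $0<a_{ij}<N$ with
\begin{equation}\label{sums}
\bar a_i+\sum_{j\neq i}a_{ij}=N+k_i\qquad(1\leq i\leq s).
\end{equation}

For $s=2$ take $a_{12}=N-\bar a_1$. For $s=3$ take
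$$a_{12}=\lceil N/2\rceil-\bar a_2,\qquad a_{13}=\lceil N/2\rceil-\bar a_3,\qquad a_{23}=\lfloor N/2\rfloor.$$
In both cases $a_{1j}$ or $2a_{1j}$ differs from $N$ by a bounded nonzero number. So $a_{1j}$ has bounded $p$-adic valuation, and it is rich for large $q$.

Let $s\geq4$. Every integer vector of length $s$ with even sum is an integral combination of the vectors with two entries $1$ and all others $0$. Hence \eqref{sums} has an integral solution with $a_{ij}=N/(s-1)+O(1)$. The homogeneous system has an integral solution $(z_{ij})$ without zero entries, because every edge of the complete graph lies on a cycle of length four. Two large integers which are not rich are both divisible by a high power of $p$, so they are equal or far apart. Thus each $a_{ij}+kz_{ij}$ fails to be rich for at most one $k$ with $0\leq k\leq\binom s2$. For a suitable $k$ we obtain rich labels.

\subsection*{The models}
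Let $n$ be a common multiple of all labels. We use model (a) along $\Gamma$. Along $\ell_i$ we use model (b), with $j=\gamma$ and with the extension of $L_{\ell_i}$ from Lemma \ref{conic}.

At a node on $\Gamma$ the coordinates are $\xi^q$ on $\Gamma$ and $t^n/\xi^q$ on the line, and we put $w_P=n/a_P$. At $\ell_i\cap\ell_j$ they are $t^n/\xi^q$ and $t^n\xi^q$, as in section \ref{balanced}, and we put $w_P=2n/a_P$. All labels are smaller than $N$, so $n<\gamma qw$, as required.

The bundle $Q_i$ on $\ell_i$ is the completion of $\O(-N)$. By \eqref{sums} this line bundle has a rational section whose poles are the nodes, with orders $a_P$, and which has $k_i$ zeros. It is admissible. The degree of its normal bundle in $Q_i$ is the number of zeros and poles, that is, $N+2k_i$. After subtracting the labels we are left with $k_i$, in accordance with our notation.

The only labels which may fail to be rich are the one at $P_1'$ and, for $s=3$, the label $a_{23}$. Following Remark \ref{grid}, we handle the first by rescaling the section on $\ell_1$, and the second by rescaling the section on $\ell_3$. Proposition \ref{deform}(2) gives a smooth curve $C\in U$ and a section with $\deg N_\sigma=-2+k_1\in\{-2,-1\}$. This completes the proof of Theorem \ref{main}. \qed

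\section{Some remarks}\label{remarks}

\begin{remark}
Let $K$ be uncountable and let $d$ be large. By \cite[Theorem 3.1]{La2}, the restriction of a stable bundle to a very general curve of degree $d$ is strongly semistable. In rank two, Theorem \ref{main} shows that ``very general'' cannot be replaced by ``general'' for a single stable bundle.
\end{remark}

\begin{remark}
The bundle $\Syz(X^a,Y^a,Z^a)$ of \cite{Br1} is stable. Suppose that on a smooth curve $C$ of degree $d$ its $e$-th Frobenius pull-back is unstable, with slopes differing by $l$. By the formula of Brenner \cite{Br2} and Trivedi \cite{Tr1}, the Hilbert-Kunz multiplicity of $(X^a,Y^a,Z^a)$ in the coordinate ring of $C$ is
$$\frac{3a^2d}{4}+\frac{l^2}{4dp^{2e}}.$$
Here $l\equiv adp^e$ modulo $2$. By Theorem \ref{main}, the smallest positive $l$ of this parity occurs for all large $e$, in every nonempty open set of curves of degree $d\geq4$. So the multiplicity takes infinitely many values on each such set, for every $a$ and every $p$.
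\end{remark}

\begin{remark}
Every smooth projective surface $X$ with a very ample divisor $H$ carries a strongly semistable bundle of rank two which is not strongly semistable on some smooth curve in $|dH|$, for each $d\geq4$.

To see this, let $\pi:X\to\PP^2$ be a general projection and let $E$ be stable of rank two. Since $\pi$ is finite and separable, $\pi^*E$ is strongly semistable. The preimage of a general line is smooth and ample, so the differential of $\pi$ vanishes at only finitely many points. Hence the pairs of a point and a tangent line which make the preimage of a curve singular form a set of dimension at most one. Each pair imposes two conditions on the curve. Thus $\pi^{-1}(C)$ is smooth for all $C$ in a nonempty open set $U$, and we apply Theorem \ref{main} to this set.
\end{remark}

\section{What happens in higher rank?}\label{higher}

If the bundle is not semistable on a general line, then Brenner's Fermat curves can be replaced by curves which work in every rank. This covers all bundles whose slope is not an integer.

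\begin{proposition}\label{anyrank}
Let $E$ be a vector bundle of any rank on $\PP^2_K$ which is not semistable on a general line. Then there is $c>0$ such that for all $q=p^e$ and all $d$ with $q<d\leq(1+c)q$ some smooth curve $C$ of degree $d$ satisfies
$$\mu_{\max}(F^{e*}E|C)-\mu(F^{e*}E|C)\geq cqd.$$
\end{proposition}

\begin{proof}
Let $\O(a)$, $a>\mu(E)$, be the largest summand of $E$ on a general line. Let $I\subset\PP^2\times\check\PP^2$ be the variety of flags. The direct image on $\check\PP^2$ of the pull-back of $E(-a)$ to $I$ has positive rank. So for some $n\geq1$ the bundle $E(-a)\boxtimes\O(n)$ has a nonzero section on $I$.

Write $F^{e*}E=\phi^*E'$, where $\phi$ raises the coordinates to the $q$-th power and $E'$ is the conjugate of $E$ under the corresponding automorphism of $K$. Conjugation gives a nonzero section of $E'(-a)\boxtimes\O(n)$.

Let $C$ be the curve $g_0X_0^q+g_1X_1^q+g_2X_2^q=0$, where the $g_i$ are general forms of degree $d-q$. These curves form a very ample linear system, so $C$ is smooth. The map $x\mapsto(\phi(x),g(x))$ sends $C$ to $I$. The pairs $(g,x)$ with $x\in C$ form an irreducible variety which dominates $I$. So for general $g$ our section pulls back to a nonzero section of $(F^{e*}E)(-qa+n(d-q))$ on $C$. Therefore
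$$\mu_{\max}(F^{e*}E|C)-\mu(F^{e*}E|C)\geq d\big(q(a-\mu(E))-n(d-q)\big),$$
and $c=(a-\mu(E))/2n$ has the required property.
\end{proof}

Corollary \ref{classification} and Proposition \ref{anyrank} leave one case, which we cannot decide.

\begin{problem}
Let $E$ be a bundle of rank $r\geq3$ on $\PP^2_K$ which is trivial on a general line but not trivial. Are there smooth curves of arbitrarily high degree on which $E$ is not strongly semistable?
\end{problem}

The dimension count in Proposition \ref{deform} does not extend to this case. On a curve of genus $g$, the expected codimension for the existence of a destabilizing subbundle exceeds $(r-1)(g-1)$. The plane curves of degree $d$ form a space of dimension $g-1+3d$, which for large $d$ is enough only when $r=2$.

\end{document}
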